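\documentclass[onecolumn,11pt,amssymb,amsmath,nofootinbib,aps]{revtex4-2}
\usepackage{slashed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalize]{cleveref}
\newcommand{\sn}{s_\theta}
\newcommand{\cs}{c_\theta}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dy}{\delta_{yt}}
\newcommand{\dyt}{\tilde\delta_{yt}}

\begin{document}

\title{Sub-Percent Top Yukawa Coupling from Transverse Top Spin\\ at a High Energy Muon Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shift of the top Yukawa coupling adds to $W^+W^-\to t\bar t$ an amplitude that grows with energy. A helicity selection rule removes this growth from the interference term of the cross section, on which existing muon collider projections rely. We show that the growth survives in the transverse polarization of the top quarks, and we construct an estimator that uses it. For a 10~TeV muon collider with 10~ab$^{-1}$ we obtain a statistical precision of $0.66\%$. The best previous projection, for the same event sample and parton-level framework, is $1.33\%$, so the gain equals that of a fourfold increase in luminosity. A forward muon veto improves the precision to $0.43\%$. The same events determine the CP-odd top Yukawa coupling, including its sign, to $0.74\%$, or to $0.53\%$ with the veto.
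\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The top Yukawa coupling controls the largest radiative corrections to the Higgs potential, and measuring it is a central goal of future colliders. The High-Luminosity LHC is expected to reach $3.4\%$~\cite{HLLHC}, and projections that include FCC-hh lie between $0.75\%$ and $1\%$~\cite{Mangano,FCC}. The decay $h\to gg$ can be more precise, but it fixes the Yukawa coupling only if nothing else contributes to the loop. We are concerned here with tree-level determinations.

At a muon collider the $t\bar th$ rate is too small for a precise measurement~\cite{Forslund}, and the best probe is off-shell Higgs exchange in $VV\to t\bar t$. Chen and Liu~\cite{ChenLiu} obtained $5.6\%$ at 95\% C.L.\ from semileptonic events at 10~TeV. Liu, Lyu, Mahbub and Wang~\cite{LLMW} fitted the distribution in pair mass and production angle of semileptonic and hadronic events, and obtained $1.33\%$ at $1\sigma$. To our knowledge this is still the strongest muon collider projection; see the recent survey~\cite{Urcelay}. Both analyses find that the sensitivity comes from low pair masses, because the interference with the Standard Model (SM) does not grow with energy.

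We show that this limitation comes from summing over the top spins. The anomalous amplitude produces equal $t$ and $\bar t$ helicities, while the leading SM amplitude produces opposite helicities. The two interfere in the azimuthal distribution of the decay products of a single top quark. This term grows linearly with energy and carries more than three times as much information as the rate.

The general idea of recovering a forbidden interference from decay azimuths comes from diboson studies~\cite{Panico,Azatov}, and a footnote of Ref.~\cite{ChenLiu} mentions it without pursuing it. Larios, Tait and Yuan~\cite{LTY} used helicity-selected rates in $W^+W^-\to t\bar t$ to bound contact interactions in a Higgsless theory. Such rates do not contain the interference between different helicities. CP-odd top polarizations in $WW$ fusion have been studied in multi-Higgs models~\cite{Atwood}, and our estimator applies the method of optimal observables~\cite{Optimal}. Our contribution is the energy-growing spin signal of the Yukawa coupling, the spin structure of its fusion backgrounds, and the resulting precision.

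\Cref{sec:frame} derives the signal and states our approximations. \Cref{sec:channels} collects the fusion channels, \cref{sec:result} gives the sensitivities, and \cref{sec:conclusion} concludes. We use no event simulation. The numbers follow from closed-form expressions and a sixteen-point quadrature evaluated by hand, whose entries are listed in Appendix~\ref{app:tables}.

\section{Theoretical Framework}\label{sec:frame}

We write the coupling as
\begin{equation}
\mathcal L\supset-\frac{m_t}{v}\,h\,\bar t\,\big(1+\dy+i\gamma_5\dyt\big)\,t .
\end{equation}
This is generated by the operator $H^\dagger H\,\bar Q\tilde Ht_R$ with a complex coefficient. All other couplings take their SM values, and $\dyt=0$ until \cref{sec:cp}.

\subsection{Interference in the \texorpdfstring{$W_L^+W_L^-\to t\bar t$}{WW to tt} Process}

In the partonic frame, let the boson emitted by the $\mu^+$ move along $\hat z$. Let the top quark have energy $E=\sqrt{\hat s}/2$, velocity $\beta$ and polar angle $\theta$. With $\sn=\sin\theta$ and $\cs=\cos\theta$, define
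\begin{gather}
\hat r=(\cs,0,-\sn),\qquad \hat n=(0,1,0),\qquad \hat k=(\sn,0,\cs),\\
\rho=\frac{m_t}{E},\qquad y=\frac{\sqrt2\,m_t}{v},\qquad
\Delta=1+\beta^2-2\beta\cs,\qquad d=1-\beta^2\cs^2 .
\end{gather}
For each initial state the amplitude is a $2\times2$ matrix in the helicities of $t$ and $\bar t$. Let $\tau_{1,2,3}$ be the Pauli matrices along $\hat r,\hat n,\hat k$. Up to an overall phase,
\begin{equation}\label{eq:decomp}
\M=a_0-a_1\tau_1-ia_2\tau_2+a_3\tau_3
\end{equation}
with real $a_i$. Equal helicities correspond to $a_0$ and $a_3$, and opposite helicities to $a_1$ and $a_2$.

For two longitudinal $W$ bosons, Appendix~\ref{app:amp} gives $a=(0,V,A,K+\dy H)$ with
\begin{align}
H&=\frac{y^2\beta}{\rho}=\frac{m_t\beta\sqrt{\hat s}}{v^2},\label{eq:H}\\
A&=\beta\sn\left[\frac{y^2}{\Delta}+\frac{g^2-g'^2}{8}\right],\qquad
V=\sn\left[\frac{y^2}{\Delta}-\frac{3g^2+5g'^2}{24}\right],\label{eq:AV}\\
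K&=\rho\left[\frac{y^2(\cs-\beta)}{\Delta}+\beta\,\frac{m_h^2-2m_W^2}{2v^2}
-\cs\,\frac{3g^2+5g'^2}{24}\right].\label{eq:K}
\end{align}
At fixed angle and high energy, $H\propto E$ and $K\propto1/E$, while $A$ and $V$ tend to constants. The spin-summed interference is $4\dy HK$, which does not grow. We want to measure $HA$ and $HV$, which do.

\subsection{Top Decays as Polarimeters}

A top quark at rest with polarization $\vec P$ decays with distribution $1+\kappa\,\vec P\cdot\hat q$, where $\hat q$ is the analyzer direction. The sign is reversed for an antitop. At leading order the charged lepton has $\kappa=1$. The optimal hadronic analyzer has $\kappa=0.64$ and needs no light-flavor identification~\cite{Tweedie}.

Set $\vec u=\kappa_t\hat q_t$ and $\vec u'=-\kappa_{\bar t}\hat q_{\bar t}$. The squared amplitude including the decays is
\begin{equation}\label{eq:W}
\mathcal W={\rm Tr}\big[\M^\dagger(1+\vec u\cdot\vec\tau)\,\M\,(1-\vec u'\cdot\vec\tau)\big].
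\end{equation}
For $W_LW_L$ at $\dy=0$, with $\vec b=K\hat k-V\hat r$, the trace is
\begin{align}
\mathcal W={}&2(K^2+V^2+A^2)(1+\vec u\cdot\vec u')-4(\vec b\cdot\vec u)(\vec b\cdot\vec u')-4A^2u_nu_n'\nonumber\\
&+4A\big[K(u_r+u_r')+V(u_k+u_k')\big].
\end{align}
Replacing $K$ by $K+\dy H$ and differentiating gives
\begin{equation}\label{eq:signal}
\frac{\partial\mathcal W}{\partial\dy}
=4H\Big[K\,(1+\vec u\cdot\vec u'-2u_ku_k')+A\,X+V\,Y\Big],
\end{equation}
where
\begin{equation}
X=u_r+u_r',\qquad Y=u_ru_k'+u_ku_r' .
\end{equation}
The variable $X$ measures the polarization transverse to the top direction, in the production plane. It is a single-spin observable, present because the $W$ coupling violates parity. The variable $Y$ is a transverse--longitudinal spin correlation. Both have coefficients that grow as $\sqrt{\hat s}$, and both vanish on integration over the decay azimuths.

\subsection{Electroweak Gauge Boson PDFs}\label{sec:pdf}

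As in Ref.~\cite{LLMW}, we use unpolarized beams and leading-logarithmic parton distribution functions (PDFs)~\cite{EWA,Smasher} at the scale $\sqrt{\hat s}/2$. With $z=1-x$ and $N=g^2/16\pi^2$, the distributions in a $\mu^-$ are
\begin{equation}
f_{W_0}=\frac{Nz}{x},\quad f_{W_-}=\frac{N\ell_W}{x},\quad f_{W_+}=\frac{N\ell_Wz^2}{x},\quad
f_{Z_0}=r_Zf_{W_0},\quad f_{\gamma_\pm}=N\ell_\gamma\frac{1+z^2}{2x}.
\end{equation}
The subscripts are helicities, which are reversed for a $\mu^+$. The coefficients are
\begin{equation}
\ell_W=\ln\frac{E}{m_W},\qquad
r_Z=\frac{2}{c_w^2}\Big[\big(\tfrac12-s_w^2\big)^2+s_w^4\Big],\qquad
\ell_\gamma=4s_w^2\Big[\ln\frac{E}{m_\mu}+0.39\ln\frac{E}{m_Z}\Big].
\end{equation}

We make two further approximations. First, we include the transverse $Z$ and its interference with the photon as extra photon flux. This is the second term in $\ell_\gamma$, a correction of 4--11\%. Its coefficient follows from averaging $(g^2T_3^\mu T_3^t+g'^2Y^\mu Y^t)^2$ over muon and top chiralities, which gives $1.39$ times the photon value.

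Second, we keep $m_t$ exactly but take $\omega=4m_W^2/\hat s\to0$ after the gauge cancellations, and likewise for $m_Z$ and $m_h$. At fixed angle, the omitted terms are of the same order as the off-shell effects that any PDF treatment neglects.

Our inputs are $m_t=173$, $m_W=80.4$, $m_Z=91.19$, $m_h=125$ and $v=246.2$, all in GeV. They give $y^2=0.9875$, $g^2=0.4266$, $g'^2=0.1222$, $s_w^2=0.2226$, $r_Z=0.3255$ and $e_t^2\equiv4e^2/9=0.0422$.

\section{Relevant Channels at the Muon Collider}\label{sec:channels}

\subsection{Polarized Partonic Amplitudes}

\Cref{tab:amp} lists the SM amplitudes of the fusion channels, as derived in Appendix~\ref{app:amp}. Apart from $W_LW_L$, only $Z_LZ_L$ depends on $\dy$ at our accuracy. It has $a=(0,V_Z,0,K_Z+\dy H)$ with
\begin{equation}\label{eq:ZZ}
V_Z=\frac{y^2\beta\cs\sn}{d},\qquad
K_Z=\rho\beta\left[\frac{y^2\cs^2}{d}+\frac{m_h^2-2m_Z^2}{2v^2}\right].
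\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}\footnotesize
\begin{tabular}{|l|c|c|c|}\hline
Initial state & Common factor & $(a_0,a_1,a_2,a_3)$ & $w\,I_{11}$\\\hline
$(0,0)$ & 1 & $(0,\,V,\,A,\,K)$ & $I_{11}$\\
$(0,+),(-,0)$ & $gy/2\Delta$ & $\big(\pm2\beta\sn,\ \rho(\beta-\cs),\ \rho(1-\beta\cs),\ (1+\beta^2)\sn\big)$ & $2\ell_WI_{21}$\\
$(0,-),(+,0)$ & $gy\rho/2\Delta$ & $(0,\ \beta-\cs,\ \beta\cs-1,\ \rho\sn)$ & $2\ell_WI_{10}$\\
$(+,-)$ & $g^2\beta\sn/2\Delta$ & $(0,\ \beta-\cs,\ \beta\cs-1,\ \rho\sn)$ & $\ell_W^2I_{00}$\\
$(-,+)$ & $g^2\beta\sn/2\Delta$ & $(0,\ -\beta-\cs,\ 1+\beta\cs,\ \rho\sn)$ & $\ell_W^2I_{22}$\\
$(\pm,\pm)$ & $g^2\rho/4\Delta$ & $\big(\pm2(1-\beta\cs),\ \rho\sn,\ -\rho\beta\sn,\ \rho^2\cs+\beta\Delta\big)$ & $2\ell_W^2I_{20}$\\\hline
$\gamma\gamma$, $J_z=\pm2$ & $2e_t^2\beta\sn/d$ & $(0,\ -\cs,\ \mp1,\ \rho\sn)$ & $\ell_\gamma^2I_\gamma$\\
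$\gamma\gamma$, $J_z=0$ & $2e_t^2\rho/d$ & $(\pm1,\ 0,\ 0,\ \beta)$ & $\ell_\gamma^2I_\gamma$\\
$\gamma Z_L$, $Z_L\gamma$ & $e_ty/d$ & $(\pm\beta\sn,\ -\rho\cs,\ \pm\rho,\ \sn)$ & $2r_Z\ell_\gamma(I_{10}+I_{21})$\\
$Z_LZ_L$ & 1 & $(0,\,V_Z,\,0,\,K_Z)$ & $r_Z^2I_{11}$\\\hline
\end{tabular}
\caption{SM amplitudes in the notation of \cref{eq:decomp}. The first six rows are labelled by the $(W^+,W^-)$ helicities. The luminosity $w$, relative to $W_LW_L$, is shared equally by the states in a row. All four sign choices occur in the $\gamma Z_L$ row, and $I_\gamma=(I_{00}+2I_{20}+I_{22})/2$.}
\label{tab:amp}
\end{table}

\subsection{Convolution with PDFs}

The luminosities reduce to $I_{jk}=\int_\tau^1\frac{dx}{x}(1-x)^j(1-\tau/x)^k$, where $\tau=\hat s/s$. With $\Lambda=\ln(1/\tau)$,
\begin{align}
I_{00}&=\Lambda,& I_{11}&=(1+\tau)\Lambda-2(1-\tau),\nonumber\\
I_{10}&=\Lambda-(1-\tau),& I_{21}&=(1+2\tau)\Lambda-\tfrac12(1-\tau)(5+\tau),\\
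I_{20}&=\Lambda-\tfrac12(1-\tau)(3-\tau),& I_{22}&=(1+4\tau+\tau^2)\Lambda-3(1-\tau^2).\nonumber
\end{align}
Define $S_{ij}=\sum w\,a_ia_j$, summed over the initial states, and $S=\sum_iS_{ii}$. The partonic cross section is $d\hat\sigma/d\cs=3\beta\,{\rm Tr}(\M^\dagger\M)/32\pi\hat s$, so
\begin{equation}\label{eq:dsigma}
d\sigma_{\rm SM}=\sigma_0\,\beta^3I_{11}\,\frac{S}{H^2}\;d\ln\hat s\;\frac{d\cs}{2},\qquad
\sigma_0=\frac{3N^2m_t^2}{8\pi v^4}=2.763~{\rm fb}.
\end{equation}

The sums $S_{0i}$ with $i\ne0$ cancel between CP-conjugate initial states. The $t$ and $\bar t$ therefore have the same polarization $\vec P$, and their correlation matrix $C$ is symmetric. The normalized decay distribution is $1+\vec P\cdot(\vec u+\vec u')+u_iC_{ij}u_j'$. Evaluating \cref{eq:W} gives
\begin{equation}\label{eq:PC}
P_r=\frac{2S_{23}}{S},\qquad P_k=\frac{2S_{12}}{S},\qquad C_{rk}=\frac{2S_{13}}{S},\qquad
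C_{rr}=1-\frac{2T}{S},
\end{equation}
where $T=S_{00}+S_{11}$. The signal summed over channels is \cref{eq:signal} with $K$ and $V$ replaced by
\begin{equation}
\bar K=K+r_Z^2K_Z,\qquad \bar V=V+r_Z^2V_Z .
\end{equation}

\section{Projected Sensitivities}\label{sec:result}

We take $\sqrt s=10$~TeV and $L=10~{\rm ab}^{-1}$, with the experimental assumptions of Ref.~\cite{LLMW}. The sample consists of semileptonic and hadronic pairs, each with branching fraction $B=0.44$, in the range $10^\circ<\theta<170^\circ$. Both classes are treated as fully reconstructed, with $t$ distinguished from $\bar t$. Charged and neutral fusion are not separated. The background is SM $VV\to t\bar t$, and errors are statistical.

\subsection{Top Yukawa Precision}\label{sec:main}

We first construct the estimator. For isotropic analyzers, $X$ and $Y$ have zero mean and are orthogonal to each other and to the first term of \cref{eq:signal}. Their mean squares are
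\begin{equation}
p=\frac{\kappa_t^2+\kappa_{\bar t}^2}{3},\qquad q=\frac{2\kappa_t^2\kappa_{\bar t}^2}{9}.
\end{equation}
Thus $(p,q)=(0.470,0.0910)$ for semileptonic events and $(0.273,0.0373)$ for hadronic events. In the SM distribution at fixed $(\hat s,\theta)$,
\begin{equation}
\langle X\rangle=pP_r,\qquad\langle Y\rangle=qC_{rk},\qquad
G\equiv\begin{pmatrix}\langle X^2\rangle&\langle XY\rangle\\ \langle XY\rangle&\langle Y^2\rangle\end{pmatrix}
=\begin{pmatrix}p+qC_{rr}&qP_k\\qP_k&q\end{pmatrix}.
\end{equation}

Consider the sums over events of $1$, $X-\langle X\rangle$ and $Y-\langle Y\rangle$. By \cref{eq:signal}, the derivatives of their expectations with respect to $\dy$, per SM event, are
\begin{equation}\label{eq:slopes}
\frac{2H}{S}\big(\bar K,\ pA',\ qV'\big),\qquad A'=A-P_r\bar K,\qquad V'=\bar V-C_{rk}\bar K .
\end{equation}
We give each event the weight
\begin{equation}\label{eq:O}
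\mathcal O=\frac{2H}{S}\left[\bar K+(pA',\,qV')\,G^{-1}
\begin{pmatrix}X-\langle X\rangle\\Y-\langle Y\rangle\end{pmatrix}\right].
\end{equation}
By \cref{eq:slopes}, the expected sum of weights has slope $(2H/S)^2(\bar K^2+Q)$ per SM event, where
\begin{equation}\label{eq:Q}
Q=qV'^2+\frac{(pA'-qP_kV')^2}{p+q\,(C_{rr}-P_k^2)} .
\end{equation}

For a Poisson number of events, the variance of the sum is $\langle\mathcal O^2\rangle$ per event. The second term in \cref{eq:O} has zero mean, and the covariance matrix of $(X,Y)$ is at most $G$. Hence $\langle\mathcal O^2\rangle\le(2H/S)^2(\bar K^2+Q)$. Integrating with \cref{eq:dsigma}, the total slope is
\begin{equation}\label{eq:F}
F=4L\sigma_0\sum_{\rm sl,\,had}B\int d\ln\hat s\;\beta^3I_{11}\int\frac{d\cs}{2}\;\frac{\bar K^2+Q}{S},
\end{equation}
and the total variance is at most $F$. Subtracting the SM expectation from $\sum\mathcal O$ and dividing by $F$ gives an estimator of $\dy$ that is unbiased at linear order. Its error is
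\begin{equation}
\sigma(\dy)\le F^{-1/2}.
\end{equation}
The linear treatment is adequate. The term of order $\dy^2$ is orthogonal to $X$ and $Y$, and $\dy^2H^2/S<10^{-3}$ on all our quadrature nodes at the precision found below.

The $\bar K^2$ term in \cref{eq:F} is the unbinned form of the fit in Ref.~\cite{LLMW}, and $Q$ is the new contribution. At high energy $\bar K^2$ falls as $1/\hat s$, while $Q$ tends to a constant.

\begin{table}[ht]
\small
\begin{tabular}{|c|c|ccccc|cccc|}\hline
&&\multicolumn{5}{c|}{All channels}&\multicolumn{4}{c|}{$WW$ only}\\
$\sqrt{\hat s}$ [GeV]&$\Omega_n$&$\bar K^2/S$&$Q_{\rm sl}/S$&$Q_{\rm had}/S$&$A'^2/S$&$A^2/\beta^2S$&$K^2/S$&$Q_{\rm sl}/S$&$Q_{\rm had}/S$&$A^2/\beta^2S$\\\hline
432.5&0.772&32.9&32.3&17.4&51.2&158&124&53.6&29.1&338\\
735&2.739&7.75&36.8&20.7&70.5&91.9&54.0&82.5&46.8&230\\
1406&2.497&1.81&31.4&17.8&60.9&65.1&14.8&83.7&47.4&177\\
2779&1.227&0.36&25.6&14.4&49.2&50.0&2.9&74.0&41.4&140\\\hline
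\multicolumn{2}{|c|}{Weighted sum}&51.6&236&132&445&598&284&567&320&1504\\\hline
\end{tabular}
\caption{The integrals $\int d\cs/2$ of each ratio over the acceptance, in units of $10^{-3}$. The quadrature weights $\Omega_n$ represent $\beta^3I_{11}\,d\ln\hat s$, so the last row is the double integral.}
\label{tab:int}
\end{table}

The integrals are given in \cref{tab:int}. With $4L\sigma_0=1.105\times10^5$,
\begin{align}
F_{\rm rate}&=1.105\times10^5\times0.88\times0.0516=5.0\times10^3,\\
F_{\rm spin}&=1.105\times10^5\times0.44\times(0.236+0.132)=1.79\times10^4 .
\end{align}
Their sum gives our main result,
\begin{equation}\label{eq:main}
F=2.29\times10^4,\qquad \sigma(\dy)=0.66\% .
\end{equation}

The rate term provides a check against an independent calculation. \Cref{tab:check} splits it into the parts from $K^2$, $2r_Z^2KK_Z$ and $r_Z^4K_Z^2$, and compares them with the corresponding coefficients of Ref.~\cite{LLMW}. The signs and relative sizes agree, and our values are 10--20\% lower. The improvement in \cref{eq:main} therefore does not come from a more favorable normalization.

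\begin{table}[ht]
\begin{tabular}{|l|ccc|c|}\hline
&$WW$&$WW\times ZZ$&$ZZ$&Total\\\hline
Ref.~\cite{LLMW}&$6.2\times10^3$&$-6.6\times10^2$&$1\times10^2$&$5.6\times10^3$\\
This work&$5.5\times10^3$&$-5.5\times10^2$&$0.8\times10^2$&$5.0\times10^3$\\\hline
\end{tabular}
\caption{Contributions to the coefficient of $\dy^2$ in $\Delta\chi^2$ when no spin information is used.}
\label{tab:check}
\end{table}

\Cref{tab:var} shows how the result depends on the assumptions. The forward neutrinos complicate the reconstruction of a leptonic top. If its spin is not used at all, semileptonic events have $q=0$ and $Q=0.1365\,A'^2$. Likewise, the charge assignment is hardest in hadronic events, which can be dropped. The precision stays below one percent under either restriction. Under both it is $1.35\%$, compared with $2.0\%$ from the rate in the same events.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}\hline
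Analysis&$F/10^3$&$\sigma(\dy)$\\\hline
Rate only, Ref.~\cite{LLMW}&5.6&1.33\%\\
Rate only, this work&5.0&1.41\%\\
Spin only&17.9&0.75\%\\
\textbf{Rate and spin}&\textbf{22.9}&\textbf{0.66\%}\\
\quad without the spin of the leptonic top&14.4&0.83\%\\
\quad semileptonic events only&14.0&0.85\%\\
\quad SM background doubled at fixed signal&11.5&0.93\%\\\hline
\textbf{Rate and spin, with the veto of \cref{sec:veto}}&\textbf{53.6}&\textbf{0.43\%}\\\hline
\end{tabular}
\caption{Statistical $1\sigma$ precision at 10~TeV with 10~ab$^{-1}$.}
\label{tab:var}
\end{table}

The spin term has two advantages beyond its size. First, its weight has zero mean at each $(\hat s,\theta)$, so an error in the luminosity or in the overall flux does not bias it. At $\sqrt{\hat s}=1.4$~TeV and $\cs=0.335$, a shift $\dy=1\%$ changes the rate by only $-0.16\%$, but it moves $P_r$ from $-0.014$ to $-0.004$.

Second, it depends less on the PDF approximation. Since $K$ is itself of order $m_t/E$, off-shell effects can change it by a relative amount $m_W^2/m_t^2$, up to logarithms. For $A$ and $V$ the corresponding amount is $m_W^2/p_T^2$. The lowest mass node supplies half of $F_{\rm rate}$ but only a tenth of $F_{\rm spin}$. The two nodes above 1~TeV alone give $F_{\rm spin}=8.4\times10^3$, more than the entire rate analysis.

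\subsection{Forward Muon Veto}\label{sec:veto}

Neutral fusion supplies about half or more of $S$ at central and backward angles. It can be removed by combining a lepton veto with a cut on the transverse momentum $P_T$ of the pair, a method familiar from $e^+e^-$ studies~\cite{Barger}. We assume a fully efficient muon detector covering $|\eta|<6$, as considered in Refs.~\cite{Forslund,Ruhdorfer}. This is an additional assumption relative to Ref.~\cite{LLMW}.

An undetected muon with energy fraction $z_i$ has transverse momentum below $z_ik_0$, where $k_0=5~{\rm TeV}/\cosh6=24.8$~GeV. The $z_i=1-x_i$ follow from the mass and rapidity of the pair. We require no detected forward muon and
\begin{equation}\label{eq:cut}
P_T>(z_1+z_2)\,k_0 .
\end{equation}
By the triangle inequality, no neutral fusion event passes.

We now bound the signal loss. The transverse momentum of a longitudinal $W$ has the normalized density $b_i/[\pi(k_T^2+b_i)^2]$, with $b_i=z_im_W^2$~\cite{Borel}. Convolving two such densities with a Feynman parameter $\alpha$, and writing $\bar\alpha=1-\alpha$, gives
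\begin{equation}
\frac{d\,{\rm Prob}}{dP_T^2}=\int_0^1\frac{2\alpha\bar\alpha\,b_1b_2\,d\alpha}{(\alpha\bar\alpha P_T^2+\alpha b_1+\bar\alpha b_2)^3}
\le\frac{2}{m_W^2}\int_0^1\frac{\alpha\bar\alpha\,d\alpha}{\alpha z_1+\bar\alpha z_2}.
\end{equation}
In the last step we set $P_T=0$ and changed variable to $\bar\alpha b_2/(\alpha b_1+\bar\alpha b_2)$. The probability of failing \cref{eq:cut} is thus at most $(k_0/m_W)^2\,\phi(z_1,z_2)$, where
\begin{equation}
\phi(z_1,z_2)=2\int_0^1d\alpha\;\alpha\bar\alpha\,\frac{(z_1+z_2)^2}{\alpha z_1+\bar\alpha z_2}.
\end{equation}
The function $\phi$ is convex, because a square divided by a positive linear function is convex. Its maximum on the unit square therefore lies at a corner. The corner values are $0$, $1$, $1$ and $4/3$, so the signal efficiency satisfies
\begin{equation}
\epsilon\ge1-\frac{4k_0^2}{3m_W^2}>0.87 .
\end{equation}

We use the weight of \cref{eq:O} computed from the $WW$ rows of \cref{tab:amp} alone. Before the cut, \cref{tab:int} gives its slope as
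\begin{equation}
F_{WW}=1.105\times10^5\,\big[0.88\times0.284+0.44\times(0.567+0.320)\big]=7.08\times10^4 .
\end{equation}
The cut multiplies the slope by at least $0.87$.\footnote{The cut is invariant under rotations about the beam, so only initial states of equal $J_z$ can interfere. It allows the Higgs amplitude to interfere with the $(\pm,\pm)$ row of \cref{tab:amp}. This changes $A$ and $V$ at order $g^2\rho^2$ and $K$ at order $g^2\rho$, which are the orders of the off-shell terms already neglected.} It cannot increase the variance $L\int\mathcal O^2d\sigma$, since it only removes events. Therefore
\begin{equation}
\sigma(\dy)\le\frac{1}{0.87\sqrt{F_{WW}}}=0.43\% .
\end{equation}
The rate term alone gives $0.69\%$ with the veto, and the spin term alone gives $0.55\%$.

\subsection{CP-Odd Coupling}\label{sec:cp}

By \cref{eq:bilinears}, the pseudoscalar coupling adds $-i\dyt H/\beta$ times the unit matrix to the longitudinal amplitude. For $W_LW_L$, \cref{eq:W} then gives
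\begin{equation}\label{eq:cp}
\frac{\partial\mathcal W}{\partial\dyt}=\frac{4H}{\beta}
\Big[A\,(u_n-u_n')+V\,(\vec u\times\vec u')_r-K\,(\vec u\times\vec u')_k\Big].
\end{equation}
This is odd under $(u_n,u_n')\to(-u_n,-u_n')$, while the SM distribution and \cref{eq:signal} are even. The two couplings therefore decouple at linear order.

We use only $\tilde X=u_n-u_n'$, which receives no signal from $Z_LZ_L$. Its SM mean vanishes, and $\langle\tilde X^2\rangle=p-qC_{nn}\le p+q$. With the event weight $2HAp\tilde X/[\beta S(p+q)]$, the argument of \cref{sec:main} gives $\sigma(\dyt)\le\tilde F^{-1/2}$, where
\begin{equation}
\tilde F=4L\sigma_0\sum_{\rm sl,\,had}\frac{Bp^2}{p+q}\int d\ln\hat s\;\beta^3I_{11}\int\frac{d\cs}{2}\,\frac{A^2}{\beta^2S}.
\end{equation}
The sum over classes equals $0.279$. \Cref{tab:int} then gives $\tilde F=1.84\times10^4$ for all channels and $4.64\times10^4$ for $WW$ alone. Including the efficiency $0.87$ in the second case,
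\begin{equation}
\sigma(\dyt)=0.74\%\quad\text{(no veto)},\qquad \sigma(\dyt)=0.53\%\quad\text{(veto)} .
\end{equation}

Without the veto, the 95\% C.L.\ limit is $|\dyt|<1.4\%$, or $0.83^\circ$ on the phase of the coupling. Earlier projections are $9^\circ$ from top--Higgs production at the same collider and $3^\circ$ at a 100~TeV proton collider; see Ref.~\cite{Cassidy} and references therein. Those studies include reconstruction effects that we omit. The total $VV\to t\bar t$ rate gives $|\dyt|\lesssim9\%$ from hadronic events with an overall efficiency of $0.30$~\cite{Urcelay}. With that class and efficiency, and with the charges assigned, our limit is $2.8\%$. Unlike the rate, $\tilde X$ also determines the sign of $\dyt$.

\section{Conclusion}\label{sec:conclusion}

The energy-growing interference produced by an anomalous top Yukawa coupling in $VV\to t\bar t$ is absent from the cross section, but present in the transverse top polarization. Using it improves the projected precision at a 10~TeV muon collider from $1.33\%$ to $0.66\%$ with the same events. A forward muon veto gives $0.43\%$. The polarization normal to the production plane determines the CP-odd coupling with similar precision.

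Like the result they improve on, these are leading-order, parton-level statistical projections for a single operator. They omit detector resolution, backgrounds other than $VV\to t\bar t$, and systematic errors, so a comparison with FCC-hh studies is only indicative. A measurement would also need the SM transverse polarization to an absolute accuracy of about $10^{-3}$. That requires the full matrix element and its radiative corrections, which we have not computed.

\appendix

\section{Helicity Amplitudes}\label{app:amp}

Let $\tau_3\chi_h=h\chi_h$. In the chiral basis, with left-handed components first, the spinors for helicities $h/2$ and $\bar h/2$ are
\begin{equation}
u=\sqrt E\begin{pmatrix}\sqrt{1-h\beta}\,\chi_h\\\sqrt{1+h\beta}\,\chi_h\end{pmatrix},\qquad
v=\sqrt E\begin{pmatrix}\sqrt{1+\bar h\beta}\,\chi_{\bar h}\\-\sqrt{1-\bar h\beta}\,\chi_{\bar h}\end{pmatrix}.
\end{equation}
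As matrices in $(h,\bar h)$, and for a purely spatial vector $\varepsilon$,
\begin{equation}\label{eq:bilinears}
\bar uv=2E\beta\tau_3,\qquad\bar u\gamma_5v=-2E,\qquad
\bar u\slashed\varepsilon v=2E(\varepsilon_r\tau_1+\varepsilon_n\tau_2+\rho\,\varepsilon_k\tau_3).
\end{equation}
The Pauli matrices along the beam axes are $\sigma_x=\cs\tau_1+\sn\tau_3$, $\sigma_y=\tau_2$ and $\sigma_z=\cs\tau_3-\sn\tau_1$. A transverse boson with $J_z=\lambda$ has polarization $\vec e_\lambda=(\hat x+i\lambda\hat y)/\sqrt2$, and we write $\sigma_\lambda=(\sigma_x+i\lambda\sigma_y)/2$.

\subsection{Charged Channels}

Let $k_{1,2}$ and $\varepsilon_{1,2}$ be the momenta and polarizations of $W^\pm$, and define
\begin{gather}
\beta_W^2=1-\omega,\qquad \Delta_W=\beta^2+\beta_W^2-2\beta\beta_W\cs,\qquad \zeta=\frac{m_Z^2}{\hat s-m_Z^2},\nonumber\\
c_L=\tfrac12+\big(\tfrac12-\tfrac23s_w^2\big)\zeta,\qquad c_R=-\tfrac23s_w^2\zeta .
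\end{gather}
For a matrix $D$, let $[D]_L$ have entries $\sqrt{(1-h\beta)(1+\bar h\beta)}\,D_{h\bar h}$, and let $[D]_R$ be the same with $\beta\to-\beta$. For $m_b=0$, the $b$, $\gamma/Z$ and Higgs exchange diagrams sum to
\begin{equation}\label{eq:master}
\M=\frac{g^2}{2\Delta_W}[D]_L-\frac{g^2}{4E}\big(c_L[\Gamma]_L+c_R[\Gamma]_R\big)
+(1+\dy)\,\frac{g^2m_tE\beta\,\varepsilon_1\!\cdot\!\varepsilon_2}{\hat s-m_h^2}\,\tau_3,
\end{equation}
where
\begin{align}
D&=(\varepsilon_1^0+\vec\varepsilon_1\cdot\vec\sigma)(\beta_W\sigma_z-\beta\tau_3)(\varepsilon_2^0+\vec\varepsilon_2\cdot\vec\sigma),\\
\Gamma&=2\big[E\beta_W(\varepsilon_1\!\cdot\!\varepsilon_2)\hat z+(k_2\!\cdot\!\varepsilon_1)\vec\varepsilon_2-(k_1\!\cdot\!\varepsilon_2)\vec\varepsilon_1\big]\cdot\vec\sigma .
\end{align}

The longitudinal polarizations are $\varepsilon_{1,2}=\gamma_W(\beta_W,\pm\hat z)$, with $\gamma_W=E/m_W$. They give $\varepsilon_1\cdot\varepsilon_2=\gamma_W^2(2-\omega)$ and
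\begin{equation}
D=\gamma_W^2\big\{\omega(\beta\cs-\beta_W)\sigma_z-\beta\sn[(2-\omega)\sigma_x+2i\beta_W\sigma_y]\big\},\qquad
\Gamma=-2\gamma_W^2E\beta_W(2+\omega)\sigma_z .
\end{equation}
In the off-diagonal entries of $\M$, substitute $2\beta\cs=(\beta^2+\beta_W^2-\Delta_W)/\beta_W$. The terms that grow with energy cancel, and we find
\begin{align}
A&=\frac{\beta\sn}{\beta_W}\left[\frac{y^2-g^2\omega/2}{\Delta_W}+(1+\zeta)\frac{g^2(1+2\omega)-g'^2}{8}\right],\\
V&=\frac{\sn}{\beta_W}\left[\frac{y^2(1-2\omega)+g^2\omega/2}{\Delta_W}-\frac{g^2(1+\omega)}{4}
+(2-\omega-\omega^2)(1+\zeta)\frac{3g^2-5g'^2}{48}\right].
\end{align}
The diagonal entries give
\begin{equation}
K=\frac{y^2}{\rho}\left[\frac{2\beta\cs^2-\beta(2-\omega)-\beta_W\omega\cs}{\Delta_W}
+\beta_W(2+\omega)(c_L+c_R)\cs+\beta\,\frac{\hat s-2m_W^2}{\hat s-m_h^2}\right].
\end{equation}
The last term is Higgs exchange, and its limit is \cref{eq:H}. Setting $\omega,\zeta\to0$ in $A$ and $V$ gives \cref{eq:AV}, which for $\beta\to1$ agrees with the high-energy amplitudes of Ref.~\cite{LLMW}. At zeroth order in the boson masses, the bracket in $K$ equals $\rho^2(\cs-\beta)/\Delta$. Its first-order terms give the rest of \cref{eq:K}, up to corrections of order $\rho\omega$.

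For the remaining states we can set $\beta_W=1$, $c_L=1/2$ and $c_R=0$ directly:
\begin{align}
(L,e_+):&\quad D=2\sqrt2\gamma_W(1-\beta\cs)\sigma_+,&&\Gamma=4\sqrt2\gamma_WE\sigma_+,\nonumber\\
(L,e_-):&\quad D=-\sqrt2\gamma_W\beta\sn(1+\sigma_z),&&\Gamma=4\sqrt2\gamma_WE\sigma_-,\nonumber\\
(e_\lambda,e_\lambda):&\quad D=-2\beta\sn\sigma_\lambda,&&\Gamma=0,\\
(e_\lambda,e_{-\lambda}):&\quad D=-(1-\beta\cs)(\lambda+\sigma_z),&&\Gamma=-2E\sigma_z .\nonumber
\end{align}
Here $\varepsilon_1\cdot\varepsilon_2=-1$ in the last line and zero in the others. The $W^-$ helicity is $-J_z$. Inserting these into \cref{eq:master} and using $2(1-\beta\cs)=\Delta+\rho^2$ gives rows two to six of \cref{tab:amp}. The states with a transverse $W^+$ and a longitudinal $W^-$ follow from CP, which reverses the sign of the spin-singlet component $a_0$ relative to the others.

\subsection{Neutral Channels}

The two top exchange diagrams have denominators $-2E^2(1\mp\beta\cs)$. For two photons, up to an overall sign, they sum to
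\begin{equation}
\M(e_\lambda,e_\lambda)=\frac{2e_t^2\,(p_t\!\cdot\!e_\lambda)}{E^2d}\,\bar u\slashed e_\lambda v,\qquad
\M(e_\lambda,e_{-\lambda})=\frac{2e_t^2\rho}{d}(\lambda+\beta\tau_3),
\end{equation}
where $p_t\cdot e_\lambda=-E\beta\sn/\sqrt2$.

We replace a longitudinal $Z$ by its Goldstone boson, which has pseudoscalar coupling $y/\sqrt2$. The Dirac equation then gives, up to a phase,
\begin{equation}
\M(Z_L,e_\lambda)=\frac{e_ty}{\sqrt2E^2d}\,\bar u\gamma_5\big(2p_t\!\cdot\!e_\lambda+\slashed k_2\slashed e_\lambda\big)v
=\frac{e_ty}{d}\big[\beta\sn-\lambda\rho\cs\tau_1-i\rho\tau_2-\lambda\sn\tau_3\big].
\end{equation}
The opposite ordering follows from $\theta\to\theta+\pi$. For two longitudinal $Z$ bosons, in the phase convention of \cref{eq:master},
\begin{equation}
\M(Z_L,Z_L)=\frac{y^2\beta\cs}{d}\,(\rho\cs\tau_3-\sn\tau_1)
+H\left[(1+\dy)\frac{\hat s-2m_Z^2}{\hat s-m_h^2}-1\right]\tau_3 .
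\end{equation}
The first term is top exchange between Goldstone bosons. The second is Higgs exchange together with the growing part of top exchange that it cancels. Expanding in the boson masses gives \cref{eq:ZZ}.

\section{Signal and Background at the Quadrature Nodes}\label{app:tables}

For the mass integral, put $\beta=\tanh\xi$, so that $d\ln\hat s=2\beta\,d\xi$. The integrand vanishes as $\xi^4$ at threshold and at least cubically at the upper end. We use the trapezoidal rule with $\xi_n=n\ln2$, which gives $\Omega_n=2\ln2\,\beta^4I_{11}$. For $n=1,\dots,4$,
\begin{align}
\beta&=\tfrac35,\ \tfrac{15}{17},\ \tfrac{63}{65},\ \tfrac{255}{257},&
I_{11}&=4.297,\ 3.259,\ 2.041,\ 0.913,\nonumber\\
\ell_W&=0.989,\ 1.520,\ 2.168,\ 2.850,&
\ell_\gamma&=7.09,\ 7.75,\ 8.55,\ 9.39 .
\end{align}
We omit the fifth node, at 5.5~TeV with $\Omega_5=0.22$, which can only lower $F$. For the angular integral we use the four-point Gauss--Legendre rule on $|\cs|<\cos10^\circ$. Its nodes are $\cs=\pm0.335$ and $\pm0.848$, with weights $0.3211$ and $0.1713$ for the measure $d\cs/2$.

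We have checked both rules. The five mass weights sum to $7.45$. For small $\tau_0=4m_t^2/s$ and $\Lambda_0=\ln(1/\tau_0)$, the integral they approximate has the expansion
\begin{equation}
\int d\ln\hat s\,\beta^3I_{11}\simeq\tfrac12\Lambda_0^2-2\Lambda_0+3-1.280\,(\Lambda_0-2)+1.397=7.52,
\end{equation}
up to terms of order $\tau_0\Lambda_0^2\simeq0.05$. The two numerical constants are the zeroth and first moments of $1-\beta^3$ in $\ln(\hat s/4m_t^2)$. At the dominant node $n=2$, the angular integral of $A^2/S$ is $0.0716$ with four points and $0.0714$ with three.

\Cref{tab:ww,tab:nc} list the inputs at every node, and \cref{tab:ratio} lists the integrands. As an example, take $n=2$ and $\cs=0.335$. The ten rows of \cref{tab:amp} contribute
\[
1.073,\quad 1.117,\quad 0.065,\quad 0.082,\quad 0.124,\quad 0.034,\quad 1.070,\quad 0.466,\quad 0.991,\quad 0.010
\]
to $S=5.03$. \Cref{eq:PC} gives $P_r=-0.031$, $P_k=0.164$, $C_{rr}=0.235$ and $C_{rk}=-0.100$. Then $\bar K=-0.212$, $A'=0.716$ and $V'=0.720$, and \cref{eq:Q} gives $Q_{\rm sl}=0.264$ and $Q_{\rm had}=0.150$.

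\begin{table}[ht]
\small
\begin{tabular}{|c|r|rrr|rrrrr|}\hline
$n$&$\cs$&$A$&$V$&$K$&$S$&$T$&$S_{12}$&$S_{13}$&$S_{23}$\\\hline
1&$-0.848$&0.144&0.178&$-0.417$&0.514&0.178&0.005&$-0.027$&$-0.051$\\
&$-0.335$&0.338&0.454&$-0.387$&0.946&0.400&0.127&$-0.074$&$-0.112$\\
&0.335&0.604&0.897&$-0.229$&2.261&1.150&0.507&$-0.109$&$-0.090$\\
&0.848&0.929&1.487&0.529&6.193&3.217&1.356&0.434&0.629\\\hline
2&$-0.848$&0.159&0.118&$-0.205$&0.258&0.104&$-0.001$&0.001&$-0.019$\\
&$-0.335$&0.378&0.318&$-0.217$&0.757&0.326&0.075&$-0.002$&$-0.053$\\
&0.335&0.723&0.709&$-0.217$&2.494&1.173&0.413&$-0.050$&$-0.078$\\
&0.848&1.655&1.814&$-0.079$&13.71&6.975&2.359&$-0.148$&0.226\\\hline
3&$-0.848$&0.161&0.104&$-0.102$&0.210&0.093&$-0.016$&0.005&$-0.006$\\
&$-0.335$&0.383&0.285&$-0.111$&0.843&0.379&0.009&0.016&$-0.026$\\
&0.335&0.734&0.647&$-0.121$&2.890&1.362&0.270&0.000&$-0.040$\\
&0.848&1.736&1.729&$-0.111$&17.51&8.699&1.672&$-0.126$&0.044\\\hline
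4&$-0.848$&0.162&0.101&$-0.051$&0.269&0.125&$-0.059$&0.005&$-0.004$\\
&$-0.335$&0.384&0.277&$-0.056$&1.124&0.523&$-0.133$&0.022&$-0.023$\\
&0.335&0.735&0.631&$-0.062$&3.323&1.580&0.095&0.025&$-0.039$\\
&0.848&1.741&1.693&$-0.064$&19.10&9.450&1.269&$-0.050$&0.002\\\hline
\end{tabular}
\caption{The $W_LW_L$ amplitudes and the $WW$ contributions to the sums $S_{ij}$.}
\label{tab:ww}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{|c|rrrrr|rrrrr|}\hline
&\multicolumn{5}{c|}{$\cs=0.335$}&\multicolumn{5}{c|}{$\cs=0.848$}\\
$n$&$V_Z$&$K_Z$&$S$&$T$&$S_{13}$&$V_Z$&$K_Z$&$S$&$T$&$S_{13}$\\\hline
1&0.195&0.051&2.075&0.764&$-0.181$&0.359&0.456&2.681&1.467&$-0.302$\\
2&0.301&0.047&2.537&0.752&$-0.201$&0.890&0.666&6.170&2.892&$-0.666$\\
3&0.338&0.028&2.924&0.805&$-0.154$&1.326&0.520&10.45&4.761&$-0.829$\\
4&0.348&0.014&3.797&0.974&$-0.111$&1.508&0.299&15.55&7.008&$-0.700$\\\hline
\end{tabular}
\caption{The neutral contributions. Here $V_Z$ and $S_{13}$ are odd in $\cs$, the other entries are even, and $S_{12}=S_{23}=0$.}
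\label{tab:nc}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{|c|r|rrr|rrr|}\hline
&&\multicolumn{3}{c|}{All channels}&\multicolumn{3}{c|}{$WW$ only}\\
$n$&$\cs$&$\bar K^2/S$&$Q_{\rm sl}/S$&$Q_{\rm had}/S$&$K^2/S$&$Q_{\rm sl}/S$&$Q_{\rm had}/S$\\\hline
1&$-0.848$&42.6&3.8&2.0&338&6.3&3.2\\
&$-0.335$&48.3&20.0&10.8&159&40.0&21.5\\
&0.335&11.5&49.5&26.8&23.2&87.2&47.9\\
&0.848&37.6&54.7&28.9&45.3&68.5&36.8\\\hline
2&$-0.848$&2.8&1.8&1.1&162&34.5&19.3\\
&$-0.335$&13.7&20.9&11.9&62.2&80.7&45.9\\
&0.335&9.0&52.6&29.7&19.0&101.9&58.0\\
&0.848&0.0&75.3&41.9&0.5&104.9&59.1\\\hline
3&$-0.848$&0.2&1.1&0.7&49.1&60.1&33.9\\
&$-0.335$&3.1&18.5&10.7&14.5&86.0&48.7\\
&0.335&2.4&47.2&26.7&5.0&94.1&53.4\\
&0.848&0.1&59.3&33.0&0.7&91.0&51.1\\\hline
4&$-0.848$&0.0&0.8&0.5&9.5&54.6&30.0\\
&$-0.335$&0.6&14.3&8.3&2.7&71.2&39.6\\
&0.335&0.5&39.1&22.1&1.1&85.0&47.9\\
&0.848&0.0&48.5&26.9&0.2&84.6&47.5\\\hline
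\end{tabular}
\caption{The integrands of \cref{eq:F}, in units of $10^{-3}$.}
\label{tab:ratio}
\end{table}

\clearpage
\end{document}
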